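\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SP}{\mathbb{S}\mathrm{p}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\TAQ}{TAQ}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\BarC}{Bar}
\DeclareMathOperator{\colim}{colim}

\title{The Goodwillie tower of the circle by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

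\begin{document}

\begin{abstract}
We give a direct proof of Nervo's $p$-local equivalence
\[
\Omega P_{p^k}I(S^1)\simeq \Z\times\Omega^{\infty+2k}\tau_{>0}\SP^{p^k}
\]
for all $p$ and $k$. Apart from the factor $\Z$, the two sides are computed by bounded complexes with the same terms, each having homology in a single degree. An Euler characteristic argument then identifies them. The proof uses neither the Whitehead conjecture nor its calculus version due to Behrens and Kuhn, and it involves no homology operations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{flushright}
\small\textit{The way up and the way down are one and the same.}\\
--- Heraclitus
\end{flushright}

\medskip

The circle has one nontrivial homotopy group, but its Goodwillie approximations have many. Fix a prime $p$, localize at $p$, and write
\[
S^1_k:=P_{p^k}I(S^1),\qquad \SP^n:=\colim_j\Sigma^{-j}\Sigma^\infty Sp^n(S^j),
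\]
where $I$ is the identity functor of pointed spaces and $Sp^n$ is the $n$-th symmetric product. The main theorem of \cite{Nervo} expresses the first of these objects in terms of the second. We give a simpler proof of it (thm.~\ref{model}).

\begin{thmA}[Nervo]
For every $k\geq 0$ there is an equivalence
\[
\Omega S^1_k\simeq \Z\times\Omega^{\infty+2k}\tau_{>0}\SP^{p^k}.
\]
\end{thmA}

Nervo deduces this from a theorem of Behrens \cite{Behrens} at $p=2$ and Kuhn \cite{Kuhn15} at all primes. It says that $d^Wd^G+d^Gd^W$ is an equivalence, where $d^G$ and $d^W$ are the attaching maps of the Goodwillie tower and of the symmetric product filtration. Nearly all of the difficulty lies in that theorem. It depends on the identification of the layers by Arone--Mahowald \cite{AM} and Arone--Dwyer \cite{AD}, and on deloopings of $d^G$ that come from the Segal conjecture \cite{ADL08}. Kuhn's proof then computes both families of maps on homology primitives, using Dyer--Lashof operations, the Steenrod algebra and Hecke algebras.

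Our argument omits all of these steps, because it never compares the two differentials. Put $Q=\Omega^\infty\Sigma^\infty$. The spaces $Q^{q+1}S^1$ form a cosimplicial resolution of $S^1$ and, since $S^1$ is an infinite loop space, also a simplicial one. Both resolutions are split. The Snaith splitting divides their common terms into pieces of weight $m\geq1$. Keeping the weights $m\leq n$ gives $P_nI(S^1)$ in the cosimplicial case and $\Sigma\SP^n$ in the simplicial case. In weight $m$ the normalized terms are spectra $L_q(m)$ built from chains of partitions, with a simplicial differential $\partial$ and a cosimplicial differential $\delta$. We need one fact about them (thm.~\ref{vanishing}).

\begin{thmB}[Vanishing theorem]
After applying any additive functor to abelian groups, the complexes $(L_\bullet(m),\partial)$ and $(L_\bullet(m),\delta)$ are exact in degree $q$ unless $m=p^q$.
\end{thmB}

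Consequently, truncating either resolution at weight $p^k$ creates homology only in degree $k$. The two truncations have the same terms, hence the same Euler characteristic, and a Krull--Schmidt argument turns this into theorem A.

Theorem B is a form of the computation of the Bredon homology of partition complexes by Arone--Dwyer--Lesh \cite[thm.~1.1, cor.~1.2]{ADL16}. They announce there that it leads to new proofs of theorems of Behrens and Kuhn, so the idea of applying it to the circle is theirs. We need only the vanishing, and we give a short proof of it. This proof keeps their analysis of fixed points and centralizers, but replaces their approximation theory by a chain homotopy, in the spirit of Webb \cite{Webb}. The view of symmetric products through Andr\'e--Quillen homology is due to Kuhn \cite{Kuhn04}; see also \cite{BR} for the filtered bar construction. Cancellation for H-spaces goes back to Wilkerson \cite{Wilkerson} and Gray \cite{Gray}. We prove what we need in both cases.

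Besides textbook homotopy theory, we quote the description of the Goodwillie tower of $Q^{\bullet+1}$ and three classical theorems on finite groups, due to Smith, Solomon--Tits and Quillen. Each is stated where it is used.

The first section proves theorem B. The second applies it to the two resolutions, and the third deduces theorem A. Throughout, constructions are made integrally and then localized at $p$. The test complexes denoted $T$ are not localized, and $[-,-]$ means pointed homotopy classes.

\section{Partition complexes}

In this section we prove the vanishing theorem. We first single out a class of subgroups of $\Sigma_m$ which detect cohomology and whose fixed points on the partition complex are almost acyclic. We then construct a chain homotopy which is a contraction as far as these subgroups can see.

Let $G=\Sigma_m$. Order the partitions of $\{1,\dots,m\}$ by refinement, with the discrete partition $\hat0$ at the bottom and the one-block partition $\hat1$ at the top. Let $K_q(m)$ be the set of chains
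\[
\hat0=\lambda_0\leq\lambda_1\leq\dots\leq\lambda_q=\hat1
\]
together with a disjoint basepoint. These form a pointed simplicial $G$-set. Degeneracies repeat an entry. Faces delete an entry, and give the basepoint if the result no longer runs from $\hat0$ to $\hat1$. Let $O_q$ be the set of strict chains. The normalized chain complex of $K_\bullet(m)$ is $\F[O_\bullet]$, with $\partial=\sum_{0<i<q}(-1)^id_i$. Define
\[
L_q(m):=(\Sigma^\infty_+O_q\otimes\bS^m)_{hG},
\]
where $G$ permutes the factors of $\bS^m=(\bS^1)^{\otimes m}$. The same alternating sum defines $\partial\colon L_q(m)\to L_{q-1}(m)$. Each $\Sigma^\infty_+O_q$ is equivariantly self-dual, so dualizing the sum before taking orbits gives $\delta\colon L_{q-1}(m)\to L_q(m)$.

The spectrum $L_q(m)$ is $m$-connective and of finite type, and it vanishes for $q\geq m$. We have $L_0(1)=\bS^1$. For $m\geq2$ every strict chain is fixed by a transposition, which has degree $-1$ on $\bS^m$. Hence $L_q(m)$ is rationally trivial, and its homotopy groups are finite.

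\subsection{Large subgroups}

Assume $m\geq2$. Call a $p$-subgroup of $G$ \emph{large} if either it does not act freely on $\{1,\dots,m\}$, or it is elementary abelian and transitive. In the second case it acts freely and has order $m$, so no bigger subgroup acts freely. Thus any $p$-subgroup containing a large subgroup is large.

\begin{lem}\label{fixed}
Let $H$ be large. If $H$ does not act freely, then $\F[O_\bullet^H]$ is exact. If $H$ acts freely and $m=p^k$, then $\F[O_\bullet^H]$ is exact below degree $k$ and zero above degree $k$.
\end{lem}

\begin{proof}
Let $\Pi$ be the poset of partitions other than $\hat0$ and $\hat1$. The homology of $\F[O^H_\bullet]$ in degree $q$ is $\tilde H_{q-2}(\Pi^H;\F)$.

Suppose that some $g\neq1$ in $H$ has a fixed point. Let $z\in\Pi^g$ have as its two blocks the fixed points of $g$ and their complement. We claim that $y\wedge z\neq\hat0$ for every $y\in\Pi^g$. Choose $a\neq b$ in one block of $y$. If they lie in one block of $z$, we are done. Otherwise we may assume $ga=a$ and $gb\neq b$, and then $b$ and $gb$ share a block of both $y$ and $z$. The zigzag $y\geq y\wedge z\leq z$ therefore contracts $\Pi^g$. By Smith's theorem \cite[ch.~III]{Bredon}, the fixed points of a finite $p$-group on a finite $\F$-acyclic poset are $\F$-acyclic. Applying this along a subnormal series from $\langle g\rangle$ to $H$ shows that $\Pi^H$ is $\F$-acyclic.

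If $H$ acts freely, it is $\F^k$ acting on itself by translation. The invariant partitions are the partitions into cosets of a subspace, so strict invariant chains have $q\leq k$. By the Solomon--Tits theorem \cite{Solomon}, the poset of proper nonzero subspaces of $\F^k$ has reduced homology only in degree $k-2$.
\end{proof}

Write $\sgn$ for the sign representation of $G$ over $\F$. It is trivial on every $p$-subgroup.

\begin{lem}\label{detect}
Let $G_\sigma$ be the stabilizer of $\sigma\in O_q$. Every nonzero class $x\in H^*(G_\sigma;\sgn)$ restricts nontrivially to a large elementary abelian subgroup of $G_\sigma$.
\end{lem}

\begin{proof}
The group $G_\sigma$ is the automorphism group of a rooted tree, so it is built from the trivial group by products and by wreath products with symmetric groups. Its Sylow $p$-subgroup is then built by products and by the operation $-\wr\Z/p$. Both operations preserve the property that mod $p$ cohomology is detected on elementary abelian $p$-subgroups, by the K\"unneth theorem and by Quillen \cite[\S3]{Quillen}. Restriction to a Sylow subgroup is injective. Hence $x|_E\neq0$ for some elementary abelian $p$-subgroup $E\leq G_\sigma$, which we may take to be maximal.

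Suppose that $E$ is not large, so that it acts freely with at least two orbits. Write $\sigma=(\lambda_0<\dots<\lambda_q)$ and choose $a\neq b$ in one block of $\lambda_1$. Define a permutation $g$ as follows.
\begin{enumerate}
\item If $Ea=Eb$, it sends $ea$ to $eb$ for all $e\in E$, and fixes all other points.
\item If $Ea\neq Eb$, it exchanges $ea$ and $eb$ for all $e\in E$, and fixes all other points.
\end{enumerate}
Since $\lambda_1$ is $E$-invariant, $g$ moves each point within its block of $\lambda_1$, and so $g\in G_\sigma$. It commutes with $E$. It does not belong to $E$, since in case (1) it has a fixed point and in case (2) it exchanges two orbits.

In case (1), and in case (2) for $p=2$, the element $g$ has order $p$, contradicting maximality. In case (2) for $p$ odd, $g$ is a product of $|E|$ transpositions, so it has sign $-1$. It acts trivially on $H^*(G_\sigma;\sgn)$, as does every element of $G_\sigma$, and it acts by $-1$ on $H^*(E;\sgn)$. This forces $x|_E=0$, again a contradiction.
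\end{proof}

\subsection{The vanishing theorem}

For an endomorphism $u$ of $\F[O_q]$, let $u(\sigma,\tau)$ be the coefficient of $\tau$ in $u\sigma$. Call $u$ a \emph{local identity} if, for every large $H$, the submatrix indexed by $O_q^H\times O_q^H$ is the identity matrix. This condition is preserved by transposition.

\begin{lem}\label{homotopy}
For $m\geq2$ there are $G$-linear maps $h\colon\F[O_q]\to\F[O_{q+1}]$ such that $u=\partial h+h\partial$ is a local identity in every degree $q$ with $p^q\neq m$.
\end{lem}

\begin{proof}
Let $P\leq G$ be a Sylow $p$-subgroup. Call $\sigma\in O_q$ \emph{good} if its stabilizer $P_\sigma$ does not act freely on $\{1,\dots,m\}$, or if $P_\sigma$ is large and $p^q<m$. Faces of good chains are good. By lemma \ref{fixed}, the complex $\F[O_\bullet^{P_\sigma}]$ is exact in degree $q$ when $\sigma$ is good, and $\sigma$ is good whenever $P_\sigma$ is large and $p^q\neq m$.

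By induction on $q$ we construct a $P$-linear map $h_0$, zero on chains that are not good, such that every good $\sigma\in O_q$ satisfies
\[
h_0\sigma\in\F[O_{q+1}^{P_\sigma}],\qquad \partial h_0\sigma+h_0\partial\sigma=\sigma.
\]
Take one $\sigma$ in each good orbit. By the inductive hypothesis for its faces, $\sigma-h_0\partial\sigma$ is a cycle in $\F[O_q^{P_\sigma}]$. Choose $h_0\sigma\in\F[O_{q+1}^{P_\sigma}]$ with this boundary. It is fixed by $P_\sigma$, so the choice extends over the orbit.

Put $u_0=\partial h_0+h_0\partial$ and $h=[G:P]^{-1}\sum_{gP}gh_0g^{-1}$. Then
\[
u(\sigma,\tau)=[G:P]^{-1}\sum_{gP\in G/P}u_0(g^{-1}\sigma,g^{-1}\tau).
\]
Suppose that $p^q\neq m$ and that a large subgroup $H$ fixes $\sigma,\tau\in O_q$. The summand is constant on the $H$-orbits of $G/P$, so only the fixed cosets contribute mod $p$. Their number is congruent to $[G:P]$. For a fixed coset, $P_{g^{-1}\sigma}$ contains $g^{-1}Hg$, so $g^{-1}\sigma$ is good. The summand is then $1$ if $\sigma=\tau$ and $0$ otherwise.
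\end{proof}

\begin{thm}[Vanishing theorem]\label{vanishing}
Let $\Phi$ be an additive functor from the homotopy category of $p$-local spectra to abelian groups, and let $m\geq1$. If $m\neq p^q$, then
\[
H_q(\Phi L_\bullet(m),\partial)=0=H^q(\Phi L_\bullet(m),\delta).
\]
\end{thm}

\begin{proof}
The case $m=1$ is immediate, so let $m\geq2$. We first show that an equivariant self-map $f$ of $\Sigma^\infty_+O_q$ which is a local identity on mod $p$ homology induces an equivalence on $L_q(m)$. Naturally in such maps, we have
\[
H^{*+m}(L_q(m);\F)\cong H^*(G;\F^{O_q}\otimes\sgn).
\]
For a large elementary abelian $E$, restriction to $E$ and the projection $\pi\colon\F^{O_q}\to\F^{O_q^E}$ define
\[
r_E\colon H^*(G;\F^{O_q}\otimes\sgn)\longrightarrow H^*(E;\F^{O_q^E}).
\]
By Shapiro's lemma and lemma \ref{detect}, the maps $r_E$ are jointly injective. The $E$-linear map $\pi f^*-\pi$ vanishes on functions supported on $O_q^E$. Its remaining components are maps $\F^{E/E'}\to\F$ with $E'\neq E$. Each is a multiple of summation, so it induces a multiple of the transfer $H^*(E';\F)\to H^*(E;\F)$. This transfer is zero, since restriction to the direct factor $E'$ is surjective and $p$ divides $[E:E']$. Thus $r_Ef^*=r_E$ for all $E$. So $f$ induces the identity on the mod $p$ cohomology of $L_q(m)$, and hence an equivalence of this connective spectrum of finite type.

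Next, any $G$-linear map $\F[O_q]\to\F[O_{q+1}]$ comes from an equivariant map $\Sigma^\infty_+O_q\to\Sigma^\infty_+O_{q+1}$. Indeed, its matrix is a sum of characteristic functions of orbits $U\subseteq O_q\times O_{q+1}$, and each of these is realized by the transfer to $\Sigma^\infty_+U$ followed by the projection. Realize the maps $h$ of lemma \ref{homotopy} in this way. Then $u=\partial h+h\partial$ is a chain map of $\Phi L_\bullet(m)$, invertible in every degree $q$ with $p^q\neq m$.

Let $x$ be a cycle in such a degree $q$. The map $u$ is also invertible in at least one of the degrees $q\pm1$. If it is invertible in degree $q+1$, then $x=u^{-1}\partial hx=\partial u^{-1}hx$. If it is invertible in degree $q-1$, then $y=u^{-1}x$ is a cycle and $x=\partial hy$. This proves the statement for $\partial$. For $\delta$, apply the same argument to the dual maps $h^\vee$, noting that the matrix of $h^\vee\delta+\delta h^\vee$ is the transpose of that of $u$.
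\end{proof}

\section{Two resolutions of the circle}

We now compute both sides of theorem A from one list of spaces. The first subsection treats the Goodwillie tower and the second treats the symmetric products.

Fix $k\geq1$ and put $n=p^k$. Let $\rho$ be the composite $S^1_k\to P_1I(S^1)=QS^1\to S^1$, whose last map is the infinite loop structure of the circle. It is a retraction of $S^1\to S^1_k$. Define
\[
A:=\Omega\fib(\rho),\qquad B:=\Omega^{\infty+2k}\tau_{>0}\SP^n,\qquad C_q:=\Omega^{\infty+k+1}\bigoplus_{m\leq n}L_q(m).
\]
The space $C_q$ is contractible for $q\geq n$. All its homotopy groups, including $\pi_0$, are finite; for the summand $L_0(1)=\bS^1$ this uses $k\geq1$.

\begin{definition}
A loop space $X$ is \emph{resolved by $C$} if the abelian groups $[T,C_q]$ carry a differential of degree $+1$ or $-1$, natural in the finite pointed complex $T$, whose homology is zero for $q\neq k$ and naturally isomorphic to $[T,X]$ for $q=k$.
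\end{definition}

For a finite pointed complex $T$, write $\pi^T_tX$ for $\pi_t\Map_*(T,X)$ if $X$ is a space, and for $[\Sigma^t\Sigma^\infty T,X]$ if $X$ is a spectrum. Note that $\pi_t^TS^1=0$ for $t\geq2$. Also $\pi^T_tL_q(m)=0$ for $m>t+\dim T$, so the weight filtrations below are finite for each $T$ and $t$.

\subsection{The cosimplicial resolution}

We use the following standard facts about the cosimplicial functor $Q^{\bullet+1}$, from Arone--Kankaanrinta \cite{AK} and Arone--Ching \cite{AC}.
\begin{enumerate}
\item[(a)] The coaugmentation induces an equivalence $P_nI\simeq\Tot P_n(Q^{\bullet+1})$ \cite[thm.~0.3]{AC}.
\item[(b)] For each $q$ and connected $X$, the iterated Snaith splitting identifies $Q^{q+1}X$ with the product of its layers $D_m(Q^{q+1})(X)$, and $P_n(Q^{q+1})(X)$ with the product of those with $m\leq n$.
\item[(c)] As cosimplicial objects, $D_m(Q^{\bullet+1})(X)\simeq\Omega^\infty(K_\bullet(m)^\vee\otimes X^{\otimes m})_{h\Sigma_m}$, where $(-)^\vee$ is the Spanier--Whitehead dual.
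\end{enumerate}
In operadic terms, (c) says that the derivatives of $\Omega^\infty(\Sigma^\infty\Omega^\infty)^\bullet\Sigma^\infty$ form the cobar construction on the commutative cooperad.

\begin{prop}\label{resA}
The space $A$ is resolved by $C$.
\end{prop}

\begin{proof}
Put $Y^\bullet=P_n(Q^{\bullet+1})(S^1)$. For $t\geq1$, let $N_t$ and $N_t^{\leq n}$ be the normalized cochain complexes of $\pi_t^T(Q^{\bullet+1}S^1)$ and $\pi_t^TY^\bullet$. By (b) and (c), and because normalization is exact, the Goodwillie towers filter $N_t$ by subcomplexes with quotients $(\pi_t^TL_\bullet(m),\delta)$. In particular there is an exact sequence
\[
0\longrightarrow N_t^{>n}\longrightarrow N_t\longrightarrow N_t^{\leq n}\longrightarrow0
\]
whose outer terms are built from the weights $m>n$ and $m\leq n$ respectively.

Using the splitting (b), project $\pi_t^TY^q$ onto the summands indexed by strict chains. This gives a filtered map $(N_t^{\leq n})^q\to\bigoplus_{m\leq n}\pi_t^TL_q(m)$, natural in $T$. It is an isomorphism on graded pieces, hence an isomorphism. So the terms of $N^{\leq n}_{k+1}$ are the groups $[T,C_q]$. Taking $T=S^0$, we also see that the $s$-th fiber of the Tot tower of $Y^\bullet$ is connected, and is contractible for $s\geq n$. The tower is therefore finite and commutes with localization.

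By theorem \ref{vanishing}, $N_t^{\leq n}$ has no cohomology in degrees $>k$, and $N_t^{>n}$ has none in degrees $\leq k$. The structure map $QS^1\to S^1$ gives $S^1\to Q^{\bullet+1}S^1$ an extra codegeneracy, so the cohomology of $N_t$ is $\pi_t^TS^1$, in degree $0$. The long exact sequence now gives, for $t\geq1$ and $s\neq k$,
\[
H^sN_t^{\leq n}=\begin{cases}\pi_1^TS^1&(s,t)=(0,1),\\0&\text{otherwise.}\end{cases}
\]

By (a), the Bousfield--Kan spectral sequence \cite[X.6--7]{BK} of $\Map_*(T,Y^\bullet)$ has the form
\[
E_2^{s,t}=H^sN_t^{\leq n}\Longrightarrow\pi^T_{t-s}S^1_k.
\]
In total degree $1$ only $E_2^{0,1}$ and $E_2^{k,k+1}$ can be nonzero. A differential entering or leaving $(k,k+1)$ has its other end at $(k-r,k-r+2)$ or $(k+r,k+r)$, where $E_2$ vanishes. Hence $E_2^{k,k+1}$ is the kernel of the edge map $\pi_1^TS^1_k\to\pi_1^TY^0=\pi_1^TQS^1$. The image of this map lies in $E_2^{0,1}=\pi_1^TS^1$, on which $QS^1\to S^1$ induces the identity. The kernel is therefore that of $\pi_1^T\rho$, which is $[T,A]$ because $\rho$ has a section. So $N_{k+1}^{\leq n}$ is the required complex.
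\end{proof}

\subsection{The simplicial resolution}

The next lemma is the counterpart of (a)--(c) for symmetric products.

\begin{lem}\label{bar}
There is a simplicial spectrum $Z_\bullet$ with a filtration $0=F_0Z_\bullet\to F_1Z_\bullet\to\cdots$ such that:
\begin{enumerate}
\item $F_mZ_\bullet/F_{m-1}Z_\bullet\simeq(K_\bullet(m)\otimes\bS^m)_{h\Sigma_m}$, and each filtered spectrum $Z_q$ splits as the sum of its graded pieces;
\item $|F_mZ_\bullet|\simeq\Sigma\SP^m$, compatibly as $m$ varies;
\item $\Omega^\infty Z_\bullet$ is the simplicial bar resolution $Q^{\bullet+1}S^1$ of the infinite loop space $S^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be an augmented $E_\infty$-algebra in spectra, or in filtered or graded spectra with the Day convolution. Its augmentation ideal $\bar R$ is an algebra over the monad $\Sym X=\bigoplus_{r\geq1}X^{\otimes r}_{h\Sigma_r}$. The indecomposables functor $\TAQ$ preserves colimits and sends the free algebra on $X$ to $X$. Applying it to the canonical free resolution of $R$ gives a simplicial object
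\[
Z_\bullet(R)=\Sym^{\circ\bullet}\bar R,\qquad |Z_\bullet(R)|\simeq\TAQ(R).
\]
Let $\BarC R=\bS\otimes_R\bS$ be the suspension of $R$ in augmented algebras. The natural maps $\overline{\BarC^jR}\to\TAQ(\BarC^jR)\simeq\Sigma^j\TAQ(R)$ give the familiar equivalence (compare \cite{BM})
\begin{equation}\label{taq}
\colim_j\Sigma^{-j}\overline{\BarC^jR}\simeq\TAQ(R).
\end{equation}
Indeed, both sides preserve geometric realizations, and on the free algebra on $X$ the left side is $\colim_j\Sigma^{-j}\Sym(\Sigma^jX)\simeq X$.

Take $R=\Sigma^\infty_+Sp^\infty(S^1)$, filtered by the spaces $Sp^m(S^1)$, and set $Z_\bullet=Z_\bullet(R)$.

(1) Classically, $S^1\to Sp^m(S^1)$ is an equivalence for $m\geq1$. Thus $\bar R$ is the filtered spectrum $0\to\bS^1=\bS^1=\cdots$, which is split, with one graded piece in weight one. It follows that $\Sym^{\circ q}\bar R$ is split. Passing to the associated graded is symmetric monoidal and preserves colimits, so $\mathrm{gr}\,Z_\bullet=Z_\bullet(\mathrm{gr}\,R)$. The algebra structure on $\mathrm{gr}\,\bar R$ is the trivial one: this object is concentrated in weight one, so its spaces of operations of arity $\geq2$ are contractible. Therefore $\mathrm{gr}\,Z_\bullet$ is the simplicial bar construction of the nonunital commutative operad, evaluated on $\bS^1$. In arity $m$ this bar construction is $K_\bullet(m)$.

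(2) The functor $Sp^\infty$ takes wedges to products of filtered spaces and commutes with geometric realization. Writing $\Sigma X$ as the realization of $[q]\mapsto X^{\vee q}$, we get $\BarC^jR\simeq\Sigma^\infty_+Sp^\infty(S^{j+1})$, with the usual filtration and suspension maps. Now \eqref{taq} gives $|F_mZ_\bullet|\simeq\colim_j\Sigma^{-j}\Sigma^\infty Sp^m(S^{j+1})=\Sigma\SP^m$.

(3) Forget the filtration, so that $R$ is $\Sigma^\infty_+$ of the infinite loop space $S^1$. For a connected space $X$, the space $QX$ is the free $E_\infty$-monoid on $X$ with the basepoint as unit \cite{May}. Hence $\Sigma^\infty_+QX$ is the free augmented algebra on $\Sigma^\infty X$. So $\Sigma^\infty_+$ commutes with the free functors as well as the forgetful ones, and it carries the canonical resolution $Q^{\bullet+1}S^1$ to the canonical resolution of $R$. Finally, for a connective spectrum $W$, \eqref{taq} gives a natural equivalence
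\[
\TAQ(\Sigma^\infty_+\Omega^\infty W)\simeq\colim_j\Sigma^{-j}\Sigma^\infty\Omega^\infty\Sigma^jW\simeq W.
\]
Applying this levelwise yields $\Omega^\infty Z_\bullet\simeq Q^{\bullet+1}S^1$.
\end{proof}

\begin{prop}\label{resB}
The space $B$ is resolved by $C$.
\end{prop}

\begin{proof}
For $t\in\Z$, let $M_t$ and $M_t^{\leq n}$ be the normalized chain complexes of $\pi_t^TZ_\bullet$ and $\pi_t^TF_nZ_\bullet$. By lemma \ref{bar}(1), $M_t$ is filtered by subcomplexes with quotients $(\pi_t^TL_\bullet(m),\partial)$, and $M_t^{\leq n}$ is the subcomplex built from the weights $m\leq n$. The inclusion of the summands indexed by strict chains gives a natural filtered map $[T,C_q]\to(M_{k+1}^{\leq n})_q$. It is an isomorphism, since it is one on graded pieces.

By theorem \ref{vanishing}, $M_t^{\leq n}$ has no homology in degrees $>k$, and $M_t/M_t^{\leq n}$ has none in degrees $\leq k$. The augmented simplicial space $Q^{\bullet+1}S^1\to S^1$ has an extra degeneracy, so $M_t$ is exact for $t\geq2$ by lemma \ref{bar}(3). Hence the skeletal spectral sequence
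\[
E^2_{s,t}=H_sM_t^{\leq n}\Longrightarrow\pi^T_{s+t}|F_nZ_\bullet|=\pi^T_{s+t}\Sigma\SP^n
\]
has $E^2_{s,t}=0$ if $s>k$, and also if $s<k$ and $t\geq2$. The only term in total degree $2k+1$ is $E^2_{k,k+1}$, and no nonzero differential enters or leaves it. Since $2k>0$, we conclude that
\[
H_kM_{k+1}^{\leq n}\cong\pi^T_{2k+1}\Sigma\SP^n=[T,B].
\]
So $M^{\leq n}_{k+1}$ is the required complex.
\end{proof}

\section{The model}

It remains to see that two loop spaces resolved by $C$ are equivalent. For vector spaces one would take the alternating sum of the dimensions. In the first subsection we carry out the same computation with spaces, and in the second we conclude.

\subsection{Euler characteristics and cancellation}

Call a loop space \emph{small} if all its homotopy groups, including $\pi_0$, are finite. A small space $X$ has a CW model with finite skeleta, and $[T,X]$ is finite for every finite $T$. Maps between small spaces are not required to be loop maps.

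\begin{lem}\label{euler}
If $X$ is resolved by $C$, then $X$ is small and
\[
X\times\prod_{q-k\text{ odd}}C_q\simeq\prod_{q-k\text{ even}}C_q.
\]
\end{lem}

\begin{proof}
Taking $T$ to be a sphere shows that $X$ is small. If $T$ has finite skeleta $T^{(r)}$ and $Y$ is small, then $[T,Y]=\lim_r[T^{(r)},Y]$ by the Milnor sequence. Inverse limits are exact on towers of finite abelian groups. The complex $[-,C_\bullet]$ and the description of its homology therefore extend to the homotopy category of pointed complexes with finite skeleta. On this category $[-,C_q]$ and $[-,X]$ are representable.

Call a functor on this category \emph{projective} if, as a functor to sets, it is a retract of a representable one. By the Yoneda lemma, an objectwise surjection onto a projective functor has a natural section, which need not be additive. So if $0\to U\to V\to W\to0$ is exact and $V$ and $W$ are projective, then $V\cong U\times W$ as functors to sets, and $U$ is projective.

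Let $\epsilon=\pm1$ be the degree of the differential. The cycles, boundaries and homology of our complex fit into exact sequences
\[
0\to\mathcal Z_q\to[-,C_q]\to\mathcal B_{q+\epsilon}\to0,\qquad 0\to\mathcal B_q\to\mathcal Z_q\to\mathcal H_q\to0.
\]
Every $\mathcal H_q$ is representable. Hence, if $\mathcal B_{q+\epsilon}$ is projective, so are $\mathcal Z_q$ and $\mathcal B_q$. The complex is bounded, so by induction all these functors are projective, and
\[
[-,C_q]\cong\mathcal B_q\times\mathcal H_q\times\mathcal B_{q+\epsilon}.
\]
Both spaces in the statement thus represent the functor $[-,X]\times\prod_q\mathcal B_q$.
\end{proof}

\begin{lem}[Cancellation]\label{cancel}
If $X$, $Y$ and $W$ are small and $X\times W\simeq Y\times W$, then $X\simeq Y$.
\end{lem}

\begin{proof}
The spaces $X$ and $Y$ have the same number of components, and the components of a loop space are all equivalent. So we may assume that the three spaces are connected.

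Fix $r\geq1$. Consider the category whose objects are the connected small spaces, and whose morphisms $U\to V$ are those graded homomorphisms $\pi_{\leq r}U\to\pi_{\leq r}V$ that are induced by pointed maps. Multiplication and inversion of loops in $V$ show that these form a finite group under addition. The category is thus additive, with the product of spaces as direct sum. Its idempotent completion has finite endomorphism rings, so it satisfies the Krull--Schmidt theorem. Cancelling $W$ there gives a map $X\to Y$ which is an isomorphism on $\pi_{\leq r}$.

The classes in $[X^{(r+1)},Y]$ inducing an isomorphism on $\pi_{\leq r}$ therefore form, as $r$ varies, a tower of nonempty finite sets. Its limit is nonempty. An element of the limit assembles to a map $X\to Y$ which is an isomorphism on all homotopy groups.
\end{proof}

\subsection{Proof of the equivalence}

\begin{thm}\label{model}
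For every prime $p$ and every $k\geq0$ there is a $p$-local equivalence
\[
\Omega S^1_k\simeq\Z\times\Omega^{\infty+2k}\tau_{>0}\SP^{p^k}.
\]
\end{thm}

\begin{proof}
For $k=0$ we have $S^1_0=QS^1$ and $\SP^1=\bS$, and the statement is the decomposition of $\Omega^\infty\bS$ into components.

Let $k\geq1$. Since $\rho$ has a section, $\Omega S^1_k\simeq\Omega S^1\times A\simeq\Z\times A$. By propositions \ref{resA} and \ref{resB} and lemma \ref{euler}, the spaces $A$ and $B$ are small and
\[
A\times\prod_{q-k\text{ odd}}C_q\;\simeq\prod_{q-k\text{ even}}C_q\;\simeq\;B\times\prod_{q-k\text{ odd}}C_q.
\]
Lemma \ref{cancel} gives $A\simeq B$.
\end{proof}

\begin{ex}
For $p=2$ and $k=1$, the two nontrivial terms are $C_0=\Omega QS^0$ and $C_1=\Omega Q\mathbb{R}P^\infty$. The last display reads $A\times C_0\simeq C_1\simeq B\times C_0$. Thus $A$ and $B$ are two complements of the same factor in a splitting of Kahn--Priddy type.
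\end{ex}

\begin{rem}
The Whitehead conjecture, first proved in \cite{Kuhn82,KP}, is a by-product. Take $T=S^0$ in the proof of proposition \ref{resB}. The only term with $t\leq1$ is $E^2_{0,1}=\Z$, so in total degrees $>1$ the spectral sequence for $\SP^{p^k}$ is concentrated in the column $s=k$. The one for $\SP^{p^{k-1}}$ lies in the columns $s<k$. Hence $\pi_i\SP^{p^{k-1}}\to\pi_i\SP^{p^k}$ is zero for $i>0$.
\end{rem}

\begin{rem}
The equivalence constructed here depends on choices. We make no claim about the particular comparison maps used in \cite{Nervo}, or about $d^Wd^G+d^Gd^W$. Such information is not part of theorem A, and doing without it is what shortens the proof.
\end{rem}

\end{document}
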